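\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{The Howland--Kato Commutator Problem:\\ Which Functions Occur, and When Kato's Conjecture Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Ivanisvili recently disproved Kato's conjecture on positive commutators $i[f(P),g(Q)]$. We determine exactly which functions occur in such a commutator; the answer is a Dini condition rather than analyticity. We prove the conjecture for commutators of finite rank and list all of them. We also find the exact rates of exponential decay of $f'$ and $g'$ that force the conjecture, and we classify up to dilation the pairs whose derivatives decay like powers.
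\end{abstract}

\section{Introduction}

Let $Q$ be multiplication by $x$ and $P=-i\,d/dx$ in $L^2(\R)$. For bounded, real, measurable $f$ and $g$ write $K=K(f,g)=i[f(P),g(Q)]$, and call $\{f,g\}$ a \emph{positive pair} if $K\ge0$ and $K\ne0$. Howland \cite{JSH} came upon the first example, and Kato \cite{TK} asked for all of them. For $a>0$ let $\hat a=\pi/(2a)$ and $S_a=\{|\im z|<a\}$. Let $K_a$ be the class of bounded real functions which continue analytically to $S_a$ with $\im f(z)\im z\ge0$. Kato showed that $K_a$ consists of the functions
\begin{equation}\label{rep}
f(t)=\int\tanh\hat a(t-s)\,d\mu(s)+d,\qquad \mu\ge0\text{ finite},\quad d\in\R,
\end{equation}
and that $K\ge0$ if $f\in K_a$ and $g\in K_{\hat a}$. He also found the pairs with $K$ of rank one.

Herbst and Kriete \cite[Theorems 1.3 and 1.5]{HK} proved that, after a change on null sets and a common change of sign, the members of a positive pair are continuous and strictly increasing. Froese and Herbst \cite[Theorem 1.1]{FH} added that they are absolutely continuous. We always normalize positive pairs in this way. Both papers study the following statement.

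\begin{conjecture}[Kato conjecture]
If $\{f,g\}$ is a positive pair, then $f\in K_a$ and $g\in K_{\hat a}$ for some $a>0$.
\end{conjecture}

It was shown in \cite{FH} that exponential decay of $f'$ forces analyticity of $g$, and that if $K$ has finite rank then $f$ and $g$ belong to Kato classes of unspecified widths. The conjecture itself is false: Frank and Ivanisvili \cite{FI} proved that $\{\arctan\alpha t,\arctan\beta t\}$ is a positive pair for $0<\alpha\beta\le 2/0.64$. In their examples both functions still lie in Kato classes, the product of the widths is at least $0.32$, and the derivatives have no exponential moments. This leaves open whether analyticity is needed at all, and whether the conjecture survives under exponential decay or in finite rank. We answer these questions.

Our first theorem replaces absolute continuity by a condition which is both necessary and sufficient. For a continuous, strictly monotone $g$ put
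\[
\rho_g(t)=\sup_{x\in\R}\frac{|g(x+t)-2g(x)+g(x-t)|}{|g(x+t)-g(x-t)|}\le 1 .
\]

\begin{theorem}\label{dini}
A bounded, real, measurable function $g$ belongs to some positive pair if and only if it agrees a.e.\ with a continuous, strictly monotone function satisfying
\begin{equation}\label{D}
\int_0^1\rho_g(t)\,\frac{dt}{t}<\infty .
\end{equation}
In that case $g$ is $C^1$, $g'$ has no zeros, and $\log|g'|$ is uniformly continuous.
\end{theorem}

For example, $g'=e^{-|x|}$ occurs, while $g'=e^{-x^2}$ does not. Condition (\ref{D}) is familiar from Carleson's work on quasiconformal maps \cite{C}, where it is shown to imply continuous differentiability. Theorem \ref{dini} is proved in Section 2.

We turn to exponential decay. For a member $f$ of a positive pair define the rate
\[
p(f)=\limsup_{|\xi|\to\infty}\frac{-\log f'(\xi)}{2|\xi|}.
\]
It is non-negative because $f'\in L^1$, and finite by Theorem \ref{dini}.

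\begin{theorem}\label{exp}
\textup{(a)} Let $\{f,g\}$ be a positive pair, $p=p(f)$ and $q=p(g)$. Then $g\in K_p$ if $p>0$, and $f\in K_q$ if $q>0$. Moreover $pq\le\pi/2$, and the Kato conjecture holds for the pair if $pq=\pi/2$.

\textup{(b)} Let $p,q>0$ and $pq<\pi/2$. For all small $\epsilon>0$,
\begin{equation}\label{example}
f(\xi)=\tanh p\xi+\epsilon e^{-\xi^2}\sqrt{q^2+\xi^2},\qquad
g(x)=\tanh qx+\epsilon e^{-x^2}\sqrt{p^2+x^2}
\end{equation}
form a positive pair with $p(f)=p$ and $p(g)=q$. Here $f$ is analytic in no strip wider than $S_q$ and $g$ in no strip wider than $S_p$, so the Kato conjecture fails for this pair.
\end{theorem}

Part (a) strengthens \cite[Theorem 1.4]{FH}: decay along a single sequence replaces the exponential moments assumed there. Part (b) shows that the widths obtained are optimal, and that the product of the maximal widths can be any number in $(0,\pi/2)$. It also shows that the conjecture cannot be repaired by enlarging the classes $K_a$.

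\begin{corollary}\label{norepair}
There are increasing functions $f_p$, $0<p<\sqrt{\pi/2}$, such that $\{f_p,f_q\}$ is a positive pair if and only if $p=q$. Consequently, positivity is not equivalent to an inequality $A(f)\ge B(g)$ for any maps $A,B$ from increasing functions to a totally ordered set.
\end{corollary}

These two results are proved in Section 3. In Section 4 we show that in finite rank Kato was right.

\begin{theorem}\label{finite}
A positive pair has a commutator of finite rank if and only if, for some $\alpha>0$,
\begin{equation}\label{sums}
f(\xi)=c+\sum_{j=1}^m a_j\tanh\hat\alpha(\xi-s_j),\qquad
g(x)=d+\sum_{k=1}^n b_k\tanh\alpha(x-t_k),
\end{equation}
with $a_j,b_k>0$, distinct real $s_j$ and distinct real $t_k$. The rank is then $mn$. In particular the Kato conjecture is true for commutators of finite rank.
\end{theorem}

This completes \cite[Theorem 1.5]{FH} and contains Kato's rank one theorem.

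Our last result says what takes the place of the conjecture when the derivatives decay like powers, as they do in \cite{FI}. Write $\jp x=(1+x^2)^{1/2}$, and $u\asymp v$ if $u/v$ lies between two positive constants. Let $\Lambda^s$ be the H\"older--Zygmund class on $\R$; for $0<s<1$ it consists of the bounded, uniformly $s$-H\"older functions.

\begin{theorem}\label{power}
Let $a,b>0$, and let $f,g\in C^1(\R)$ be real with $f'\asymp\jp\xi^{-1-a}$ and $g'\asymp\jp x^{-1-b}$. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $i[f(hP),g(Q)]\ge0$ for some $h>0$;
\item[\textup{(ii)}] $i[f(hP),g(Q)]\ge0$ for all sufficiently small $h>0$;
\item[\textup{(iii)}] $\jp\xi^{1+a}f'\in\Lambda^b$ and $\jp x^{1+b}g'\in\Lambda^a$.
\end{enumerate}
\end{theorem}

Thus each function must be exactly as smooth as the decay of the other one dictates. With $a,b<1$ and Weierstrass functions one gets positive pairs in which both $f'$ and $g'$ are nowhere differentiable. The proof is in Section 5. We do not obtain a list of all positive pairs. In particular, Theorem \ref{power} does not identify the admissible values of $h$, and so does not recover the numerical range in \cite{FI}.

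Two facts will be used throughout. First, complex conjugation composed with the Fourier transform is an antiunitary map which interchanges $P$ and $Q$. It carries $K(f,g)$ to $K(g,f)$, so the roles of $f$ and $g$ are symmetric. Second, let $f$ be bounded and increasing, and let $g$ be bounded with a bounded continuous derivative. By \cite[Lemma 3.3]{HK} and mollification, $K(f,g)$ has the continuous kernel
\begin{equation}\label{kernel}
\frac1{2\pi}\varphi_f(x-y)L_g(x,y),\qquad
\varphi_f(u)=\int e^{iu\xi}df(\xi),\quad L_g(x,y)=\frac{g(x)-g(y)}{x-y}.
\end{equation}
Hence $K\ge0$ exactly when this kernel is positive definite (by which we always mean semidefinite). We will also need
\begin{equation}\label{FT}
\varphi_f(u)=\frac{2au}{\sinh au}\qquad\text{for } f(\xi)=\tanh\hat a\xi .
\end{equation}

\section{Proof of Theorem \ref{dini}}

We fix a Littlewood--Paley decomposition. The \emph{spectrum} of a function is the support of its Fourier transform. Let $w\ne0$ be a Schwartz function with $\hat w\ge0$ and spectrum in $[1,2]$, and put $k=w^2+\bar w^2$. Then $k$ is real and even, and $k^\sharp(\xi)=\int e^{-ix\xi}k(x)dx$ is non-negative and supported in $2\le|\xi|\le4$. Normalize $w$ so that $\int_0^\infty k^\sharp(s)\,ds/s=1$, and define the Schwartz function $\Phi$ by $\Phi^\sharp(\xi)=\int_{|\xi|}^\infty k^\sharp(s)\,ds/s$. With $k_N(x)=Nk(Nx)$ and $\Phi_N(x)=N\Phi(Nx)$ we have $\int\Phi=1$ and
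\begin{equation}\label{LP}
\Phi_M=\Phi_{N_0}+\int_{N_0}^M k_N\,\frac{dN}{N}.
\end{equation}
We write $\Delta_tu(x)=u(x+t)-2u(x)+u(x-t)$.

We begin with necessity. Let $\{f,g\}$ be a positive pair, and choose $0<r\le1$ so that $|\varphi_f(u)|\ge\varphi_f(0)/2$ for $|u|\le2r$. The first lemma uses only $2\times2$ minors, a device also exploited in \cite{HK}.

\begin{lemma}\label{A1}
If $x$ is a Lebesgue point of $g'$ and $|y-x|\le r$, then $|g(y)-g(x)|\le8g'(x)|y-x|$.
\end{lemma}

\begin{proof}
Convolving $g$ with a non-negative mollifier averages translates of $K$, so it preserves positivity. Take $2\times2$ minors of (\ref{kernel}) and remove the mollifier. This gives $L_g(x,y)^2\le4g'(x)g'(y)$ for Lebesgue points with $0<|x-y|\le2r$. In particular $g'(x)>0$, and for $0<t\le r$
\[
\frac1{g(x+t)-g(x)}\ge\int_{x+t}^{x+2t}\frac{g'(y)\,dy}{(g(y)-g(x))^2}
\ge\int_{x+t}^{x+2t}\frac{dy}{4g'(x)(y-x)^2}=\frac1{8tg'(x)}.
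\]
The same argument applies to the left of $x$.
\end{proof}

Put $\delta(N)=f(2N)-f(N)+f(-N)-f(-2N)$. Since $f'\in L^1$, we have $\int_1^\infty\delta(N)\,dN/N<\infty$. Given $x_0$, let $G$ be the continuous function which equals $g$ on $I=[x_0-r/2,x_0+r/2]$ and is constant on each side of $I$.

\begin{lemma}\label{packet}
For every $n$ there is a constant $C_n$, independent of $x_0$, such that
\begin{equation}\label{packetest}
|(k_N*G)^{(l)}(x)|\le C_n\big(\delta(N)+N^{-n}\big)N^{l-1}g'(x)
\end{equation}
for $l=0,1,2$, all $N\ge1$, and all Lebesgue points $x$ of $g'$ with $|x-x_0|\le r/4$.
\end{lemma}

\begin{proof}
Let $H=G-G(x)$ and $T=K(f,H)$. By Lemma \ref{A1}, $|H(y)|\le8g'(x)\min(|y-x|,r)$ for all real $y$. Let $u_1,u_2\in\{w,w',w''\}$ and
\[
\psi_+(y)=N^{1/2}u_1(N(y-x)),\qquad\psi_-(y)=N^{1/2}\overline{u_2(N(y-x))}.
\]
The spectrum of $\psi_\pm$ lies in $\pm[N,2N]$. Therefore
\[
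\|(f(P)-f(\pm N))\psi_\pm\|\le C\delta(N),\qquad\|H\psi_\pm\|\le Cg'(x)/N .
\]
Insert this in $(\psi,T\psi')=i(f(P)\psi,H\psi')-i(H\psi,f(P)\psi')$. We find that
\[
(\psi_+,T\psi_+),\qquad(\psi_-,T\psi_-),\qquad(\psi_-,T\psi_+)+i\big(f(N)-f(-N)\big)(\psi_-,H\psi_+)
\]
are all $O(\delta(N)g'(x)/N)$.

On $L^2(I)$ the form of $T$ agrees with that of $K$, so it is non-negative there. Also $\|T\|\le Cg'(x)$, and $\|\psi_\pm-1_I\psi_\pm\|\le C_nN^{-n-1}$. The Schwarz inequality for $1_I\psi_\pm$ thus gives
\[
|(\psi_-,T\psi_+)|\le|(\psi_+,T\psi_+)|+|(\psi_-,T\psi_-)|+C_nN^{-n-1}g'(x).
\]
Since $f(N)-f(-N)\ge f(1)-f(-1)>0$, we conclude that
\[
\Big|\int N(u_1u_2)(N(y-x))H(y)\,dy\Big|\le C_n\big(\delta(N)+N^{-n}\big)g'(x)/N .
\]
Now $k^{(l)}$ is a linear combination of the products $u_1u_2$ and their conjugates, $H$ is real, and $k$ is even with integral zero. This gives (\ref{packetest}).
\end{proof}

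\begin{proof}[Proof of necessity]
Let $\eta(N)=\delta(N)+N^{-1}$, and choose $N_0\ge1$ so that $C_1\int_{N_0}^\infty\eta\,dN/N\le1/2$. Let $m=g(x_0+r/2)-g(x_0-r/2)=\|G'\|_1$. For $x$ as in Lemma \ref{packet}, $\Phi_M*G'(x)\to g'(x)$ as $M\to\infty$. Hence (\ref{LP}) and (\ref{packetest}) give
\[
g'(x)\le|\Phi_{N_0}*G'(x)|+\tfrac12g'(x).
\]
Together with Lemma \ref{A1} this shows that $m/(8r)\le g'(x)\le Cm$. We may therefore replace $g'(x)$ by $Cm$ in (\ref{packetest}), which then holds for all $|x-x_0|\le r/4$ by continuity. Using the cases $l=0,2$, we obtain for $0<t\le r/4$
\[
|\Delta_tg(x_0)|\le Cmt^2+Cm\int_{N_0}^\infty\eta(N)\min(t^2N,N^{-1})\frac{dN}N .
\]
On the other hand $g(x_0+t)-g(x_0-t)\ge mt/(4r)$. No constant depends on $x_0$, so
\[
\rho_g(t)\le Ct+C\int_{N_0}^\infty\eta(N)\min\big(tN,(tN)^{-1}\big)\frac{dN}N .
\]
Integration against $dt/t$ proves (\ref{D}).
\end{proof}

For the converse, let $g$ be bounded, continuous and strictly increasing, and assume (\ref{D}). The next lemma is essentially Carleson's \cite{C}. It contains the last assertion of Theorem \ref{dini}.

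\begin{lemma}\label{slopes}
The function $g$ is $C^1$, $g'>0$, and $\log g'$ is uniformly continuous.
\end{lemma}

\begin{proof}
We have $\int_{t/2}^t\sum_{j\ge0}\rho_g(2^{-j}s)\,ds/s=\int_0^t\rho_g(s)\,ds/s$. So there are $\ell>0$ for which $\sum_{j\ge0}\rho_g(2^{-j}\ell)$ is as small as we like. In passing from an interval of length $2s$ to one of its halves, the slope of the chord of $g$ is multiplied by a number within $\rho_g(s)$ of $1$. Given $\epsilon>0$, we can thus choose $\ell$ so that, for every interval $J$ of length $2\ell$, the slopes over all dyadic subintervals of $J$ lie between $1-\epsilon$ and $1+\epsilon$ times the slope over $J$. By continuity the same holds for all subintervals. Hence $g$ is locally Lipschitz, and the essential oscillation of $\log g'$ on $J$ is at most $\log\frac{1+\epsilon}{1-\epsilon}$.
\end{proof}

The following bound for Hankel operators is of the kind used by Peller \cite{P} to prove operator Lipschitz estimates in the Besov class $B^1_{\infty,1}$.

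\begin{lemma}\label{hankel}
Let $F$ be bounded and increasing, and let $v$ be bounded and real with spectrum in $[-M,M]$. Then
\[
\pm K(F,v)\le\|v\|_\infty\big(F(P+M)-F(P-M)\big).
\]
In particular $2\|v\|_\infty\frac{\sin M(x-y)}{x-y}\pm L_v(x,y)$ are positive definite kernels.
\end{lemma}

\begin{proof}
By superposition it suffices to treat $F=1_{(\zeta,\infty)}$. With $E=F(P)$ the commutator is $i(EvE^\perp-E^\perp vE)$, which has norm at most $\|v\|_\infty$. Multiplication by $v$ moves spectra by at most $M$. So the commutator is unchanged when multiplied on either side by $1_{[\zeta-M,\zeta+M]}(P)$, and the inequality follows. For the last statement take $\zeta=0$ and use (\ref{kernel}).
\end{proof}

\begin{proof}[Proof of sufficiency]
Let $0<\epsilon<1$. By Lemma \ref{slopes} we can choose $\ell$ so that $\int_0^\ell\rho_g\,dt/t\le\epsilon$ and $|g'(x)/g'(x_0)-1|\le\epsilon$ whenever $|x-x_0|\le\ell$. Fix a real $\chi\in C_0^\infty((-\frac12,\frac12))$ equal to $1$ on $[-\frac14,\frac14]$. For each $x_0$ put
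\[
R(x)=\frac{g(x)-g(x_0)}{g'(x_0)}-(x-x_0),\qquad U(x)=\chi\Big(\frac{x-x_0}\ell\Big)R(x).
\]
On $[x_0-\ell,x_0+\ell]$ we have $|R'|\le\epsilon$ and $|R|\le\epsilon\ell$. If $x\pm t$ lie in this interval, then $|\Delta_tR(x)|\le4t\rho_g(t)$. Use the product rule for differences when $t\le\ell/4$, and the bound on $|R|$ when $t>\ell/4$. The result is
\[
\|\Delta_tU\|_\infty\le Ct\,\omega(t),\qquad\omega(t)=\rho_g(t)1_{t\le\ell}+\epsilon\min(t/\ell,\ell/t),
\]
with $C$ depending only on $\chi$. Since $k_N*U=\int_0^\infty k_N(t)\Delta_tU\,dt$, it follows that
\[
\|k_N*U\|_\infty\le\frac{\beta(N)}N,\qquad\beta(N)=C\int_0^\infty(Nt)^2|k(Nt)|\,\omega(t)\frac{dt}t .
\]
The function $\beta$ does not depend on $x_0$, and $\int_0^\infty\beta\,dN/N\le C'\epsilon$. Fix $\epsilon$ so that $C'\epsilon<1/8$, and define
\[
\sigma(u)=2\int_0^\infty\beta(N)\frac{\sin4Nu}{Nu}\,\frac{dN}N .
\]
This is a continuous, real, positive definite function with $|\sigma|\le\sigma(0)<1$.

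As $U'$ is continuous and compactly supported, $(\Phi_M-\Phi_{1/M})*U'\to U'$ uniformly as $M\to\infty$. By (\ref{LP}) and Lemma \ref{hankel}, the kernel $\sigma(x-y)+L_U(x,y)$ is therefore positive definite. For $x,y\in[x_0-\ell/4,x_0+\ell/4]$ we have $L_g=g'(x_0)(1+L_U)$, and so
\begin{equation}\label{geometric}
\frac{L_g(x,y)}{1-\sigma(x-y)}=g'(x_0)\Big(1+\big(\sigma(x-y)+L_U(x,y)\big)\sum_{n\ge0}\sigma(x-y)^n\Big).
\end{equation}
By Schur's product theorem, the left side is positive definite on every interval of length $\ell/2$. (The geometric series plays the part that an exponential series plays in \cite{FI}.)

Now take a real, non-zero $\theta\in C_0^\infty((-\ell/4,\ell/4))$ and set
\[
\varphi(u)=\frac1{1-\sigma(u)}\int\theta(u+s)\theta(s)\,ds .
\]
Then
\[
\varphi(x-y)L_g(x,y)=\int\theta(x-x_0)\theta(y-x_0)\frac{L_g(x,y)}{1-\sigma(x-y)}\,dx_0
\]
is positive definite on $\R$, and it is strictly positive on the diagonal. The function $\varphi$ is itself continuous and positive definite. By Bochner's theorem $\varphi=\varphi_f$ for a bounded increasing $f$, and by (\ref{kernel}) $\{f,g\}$ is a positive pair.
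\end{proof}

\begin{remark}
Positivity imposes no modulus of continuity on $g'$. Indeed, let
\[
g'(x)=\sech^2(x)\Big(1+\sum_{j\ge1}4^{-j}\cos N_jx\Big)
\]
with arbitrary integers $1\le N_1<N_2<\cdots$. For $t\le1$ we have $\rho_g(t)\le Ct+C\sum_j4^{-j}\min(tN_j,(tN_j)^{-1})$, so (\ref{D}) holds however fast the $N_j$ grow.
\end{remark}

\section{Proof of Theorem \ref{exp}}

\begin{proof}[Proof of part \textup{(a)}]
Let $0<b<p$. There is a sequence with $|\xi_n|\to\infty$ and $e^{2b|\xi_n|}f'(\xi_n)\to0$. Complex conjugation shows that $f(\xi)$ may be replaced by $-f(-\xi)$, so we may assume that $0<\xi_n\to+\infty$. By symmetry, the kernel $\varphi_g(\xi-\eta)L_f(\xi,\eta)$ is positive definite. It remains so if $f$ is replaced by a translate, and hence if $f$ is replaced by
\[
F_n(\xi)=\frac1{Z_n}\int_{-\infty}^{\xi_n}e^{2bs}f(\xi+s)\,ds,\qquad Z_n=\int_{-\infty}^{\xi_n}e^{2bs}f'(s)\,ds .
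\]
We have
\[
F_n'(\xi)=e^{-2b\xi}\Big(1+\frac1{Z_n}\int_{\xi_n}^{\xi_n+\xi}e^{2bs}f'(s)\,ds\Big).
\]
The $Z_n$ are bounded below, and $\log f'$ is uniformly continuous. Therefore $F_n'(\xi)\to e^{-2b\xi}$ locally uniformly. In the limit we find that
\[
e^{-b(\xi+\eta)}\frac{\sinh b(\xi-\eta)}{b(\xi-\eta)}\varphi_g(\xi-\eta)
\]
is positive definite. Discard the first factor and let $b\uparrow p$. By Bochner's theorem,
\[
\varphi_g(u)=\frac{2pu}{\sinh pu}\int e^{iut}d\nu(t)
\]
with a finite measure $\nu\ge0$. By (\ref{FT}) this says that $g=\int\tanh\hat p(\cdot-t)\,d\nu(t)+d$, so $g\in K_p$. The representation also gives $g'(x)\ge ce^{-2\hat p|x|}$ with $c>0$, so $q\le\hat p$. The other assertions follow by symmetry.
\end{proof}

For part (b) put $A=\sech(pP)$ and $B=\sech(qQ)$. We need two identities. The second is a form of the computation behind Kato's sufficient condition.

\begin{lemma}\label{shift}
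Let $F$ be bounded and continuous on $\overline{S_q}$, analytic in $S_q$ and real on $\R$. Then
\begin{align}
F(P)B&=B\sum_\pm F(P\pm iq)E_\pm,\qquad E_\pm=\tfrac12e^{\pm qQ}B,\label{sh1}\\
i[F(P),\tanh qQ]&=B\,(\im F)(P+iq)\,B.\label{sh2}
\end{align}
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, $\psi$ is in the range of $B$ exactly when $\hat\psi$ is in the Hardy space $H^2(S_q)$. In that case $e^{\pm qQ}\psi$ has Fourier transform $\hat\psi(\cdot\pm iq)$. So $F(P)$ preserves the range of $B$, and there $e^{\pm qQ}F(P)=F(P\pm iq)e^{\pm qQ}$. This gives (\ref{sh1}). Since $E_++E_-=1$ and $E_+-E_-=\tanh qQ$, on $C_0^\infty$ we have
\[
[F(P),\tanh qQ]=2\big(E_-F(P)E_+-E_+F(P)E_-\big)=\tfrac12B\big(F(P-iq)-F(P+iq)\big)B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Write (\ref{example}) as $f=f_0+\epsilon u$, $g=g_0+\epsilon v$, and let $T=K(f_0,g_0)$. The function $u$ is analytic in $S_q$, with Gaussian decay up to the boundary and branch points at $\pm iq$. The same holds for $v$ with $p$ in place of $q$. For small $\epsilon$ we have $f'\asymp e^{-2p|\xi|}$ and $g'\asymp e^{-2q|x|}$, so only positivity remains to be shown.

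Because $0<2pq<\pi$,
\[
\im f_0(\xi+iq)=\frac{\sin2pq}{\cosh2p\xi+\cos2pq}\asymp\sech^2p\xi .
\]
By (\ref{sh2}), $T\ge cBA^2B$ with $c>0$, and $\pm K(u,g_0)\le CT$. By symmetry, $\pm K(f_0,v)\le CT$.

To estimate $K(u,v)$, put
\[
u_\pm(\xi)=u(\xi\pm iq)\cosh^2p\xi,\qquad v_\pm(x)=\tfrac12e^{\pm qx}\cosh(qx)\,v(x).
\]
The $u_\pm$ are bounded on $\R$, and the $v_\pm$ are bounded and analytic in $S_p$. From (\ref{sh1}),
\[
u(P)v(Q)=BA\sum_\pm u_\pm(P)\,Av_\pm(Q)\,B .
\]
Interchanging $P$ and $Q$ in (\ref{sh1}) and taking adjoints gives $Av_\pm(Q)=M_\pm A$ with bounded $M_\pm$. Hence $u(P)v(Q)=BAMAB$ with $M$ bounded, and $\pm K(u,v)\le CBA^2B\le C'T$. Altogether $K(f,g)\ge(1-C\epsilon-C\epsilon^2)T$, and $T\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{norepair}]
Take $q=p$ in (\ref{example}), so that $f=g$, and call this function $f_p$. If $p>q$, then $f_q\notin K_p$, so $\{f_p,f_q\}$ is not a positive pair by part (a). Suppose maps $A,B$ as in the corollary existed. Label two different indices $p,q$ so that $A(f_p)\ge A(f_q)$. Then $A(f_p)\ge A(f_q)\ge B(f_q)$, so $\{f_p,f_q\}$ would be a positive pair.
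\end{proof}

\section{Finite rank $K$}

In this section we prove Theorem \ref{finite}. Suppose that $\{f,g\}$ is a positive pair and that $K$ has rank $N$. Put $\kappa(u)=\varphi_f(u)/u$. On the real axis this function is singular at $0$ and nowhere else. By (\ref{kernel}) there are linearly independent $\phi_1,\dots,\phi_N$ such that
\begin{equation}\label{FE}
(g(x)-g(y))\,\kappa(x-y)=\sum_{k=1}^N\phi_k(x)\phi_k^*(y),\qquad\phi_k^*(y)=\overline{\phi_k(\bar y)}.
\end{equation}
We take one fact from \cite[Theorem 5.1]{FH}: $g$ and the $\phi_k$ are analytic in $S_r$ for some $r>0$. Strips are also doubled in \cite[Proposition 5.3]{FH}, but there the continuation of $g$ is a hypothesis. If poles are allowed, no hypothesis is needed.

\begin{lemma}\label{mero}
The functions $g$, $\kappa$ and $\phi_k$ extend meromorphically to $\C$.
\end{lemma}

\begin{proof}
Suppose $g$ and the $\phi_k$ are meromorphic in $S_r$. For real $u\ne0$ the identity
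\[
(g(y+u)-g(y))\,\kappa(u)=\sum_k\phi_k(y+u)\phi_k^*(y)
\]
continues from real $y$ to $y\in S_r$. Fix such a $y$, not a pole of $g$ or of any $\phi_k^*$. Solving for $\kappa(u)$ continues $\kappa$ meromorphically to $S_r-y$. These strips contain $\R$ and cover $S_{2r}$, so $\kappa$ is meromorphic in $S_{2r}$.

Take distinct real $y_0,\dots,y_N$. By (\ref{FE}) there are $c_j$, not all zero, such that
\[
g(x)\sum_jc_j\kappa(x-y_j)=\sum_jc_jg(y_j)\kappa(x-y_j).
\]
The sum on the left has a pole at each $y_j$ with $c_j\ne0$, so it does not vanish identically. Hence $g$ is meromorphic in $S_{2r}$. By linear independence, each $\phi_k$ is a linear combination of the functions $(g-g(y))\kappa(\cdot-y)$ with $y$ real, so it too is meromorphic in $S_{2r}$. Now iterate.
\end{proof}

From here on (\ref{FE}) is an identity between meromorphic functions.

\begin{lemma}\label{period}
For some $\tau>0$ the function $g$ has period $i\tau$, $g\in K_{\tau/2}$, and $p(f)=\tau/2$.
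\end{lemma}

\begin{proof}
We use a standard property of characteristic functions \cite[Theorem 7.1.1]{L}: if $\varphi_f$ is analytic in $S_\tau$, then $\int e^{s|\xi|}f'(\xi)\,d\xi<\infty$ for $s<\tau$. This implies $p(f)\ge\tau/2$. Since $p(f)<\infty$, the meromorphic function $\varphi_f$ has a pole.

Let $u_0$ be any pole; it is not real. For generic $y$ the right side of (\ref{FE}) is regular at $x=y+u_0$, which forces $g(y+u_0)=g(y)$. Thus $u_0$ is a period of $g$. If $u$ is any period, so are $\bar u$ and $u+\bar u$, and $g$ has no real period other than $0$. The group of periods is therefore $i\tau\mathbb Z$ for some $\tau>0$. It follows that $\varphi_f$ is analytic in $S_\tau$, so $p(f)\ge\tau/2$.

By Theorem \ref{exp}(a), $g\in K_{p(f)}$. By the minimum principle, $\im g>0$ for $0<\im z<p(f)$. But $g(x+i\tau/2)=g(x-i\tau/2)=\overline{g(x+i\tau/2)}$ is real. Hence $p(f)=\tau/2$.
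\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Put $\alpha=\pi/\tau$, so that $p(f)=\hat\alpha$. By Lemma \ref{period}, $g(z)=G(e^{2\alpha z})$, where $G$ is meromorphic in $\C\setminus\{0\}$, real on the real axis, and maps the upper half plane analytically into itself. The poles of $G$ are therefore simple and lie on the negative axis. They correspond to the poles $z_j$ of $g$ on the line $\im z=\tau/2$.

Taking the residue of (\ref{FE}) at $x=z_j$, for generic $y$, shows that $\kappa(z_j-\cdot)$ lies in the span of the $\phi_k^*$. On the line $\im y=\tau/2$ the only pole of $\kappa(z_j-y)$ is $y=z_j$, so these functions are linearly independent. Hence there are at most $N$ poles. The Herglotz representation of $G$ now reads
\[
G(\zeta)=\gamma_0+\gamma_1\zeta-\frac{\gamma_2}\zeta-\sum_{k=1}^n\frac{r_k}{\zeta+e^{2\alpha t_k}},\qquad r_k>0 .
\]
As $G$ is bounded on $(0,\infty)$, $\gamma_1=\gamma_2=0$. So $g$ has the form (\ref{sums}). By symmetry $f$ has the same form, with some $\alpha'>0$ in place of $\hat\alpha$. Then $\alpha'=p(f)=\hat\alpha$.

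Conversely, for the functions (\ref{sums}), formulas (\ref{kernel}) and (\ref{FT}) give
\[
K=\frac\alpha\pi\sum_{j,k}a_jb_k(\psi_{jk},\cdot)\psi_{jk},\qquad\psi_{jk}(x)=e^{is_jx}\sech\alpha(x-t_k).
\]
Suppose $\sum c_{jk}\psi_{jk}=0$. The residues at $t_k+i(2l+1)\hat\alpha$ give $\sum_jc_{jk}e^{is_jt_k}e^{-(2l+1)\hat\alpha s_j}=0$ for all $k$ and all integers $l$. This is a Vandermonde system, so all $c_{jk}$ vanish. The rank is therefore $mn$.
\end{proof}

\section{Derivatives that decay like powers}

In this section we prove Theorem \ref{power}. Recall that a bounded continuous $u$ lies in $\Lambda^s$ exactly when $\|k_N*u\|_\infty\le CN^{-s}$ for $N\ge1$. For $N\ge1$ we write $u=\OO(\gamma;N,c)$ if
\[
|u^{(l)}(x)|\le C_l\gamma N^l\jp x^{-c}\qquad\text{for all }l\ge0,
\]
with $C_l$ independent of $N$ and $h$. We record a standard weighted version of the description of $\Lambda^s$.

\begin{lemma}\label{weighted}
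Let $s>0$ and $c\ge0$, and let $u$ be continuous with $|u|\le C\jp x^{-c}$. The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\jp x^cu\in\Lambda^s$;
\item[\textup{(b)}] $|k_N*u|\le CN^{-s}\jp x^{-c}$ for $N\ge1$;
\item[\textup{(c)}] $u=v+\int_1^\infty v_N\,dN/N$ with $v=\OO(1;1,c)$ and $v_N=\OO(N^{-s};N,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (b) holds, take $v=\Phi*u$ and $v_N=k_N*u=\Phi_{2N}*(k_N*u)$. If (c) holds, the vanishing moments of $k$ give $|k_\lambda*v_N|\le C_lN^{-s}\min(1,(N/\lambda)^l)\jp x^{-c}$ for $\lambda\ge1$ and every $l$, and similarly for $v$. Taking $l>s$ gives (b). For $c=0$, (a) and (b) are the same statement. Finally, (c) holds for $u$ and $c$ exactly when it holds for $\jp x^cu$ and $0$.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(iii)}]
Apply Lemma \ref{packet} to the positive pair $\{f(h\,\cdot),g\}$, with $x=x_0$ and $l=1$. Here $\delta(N)\le CN^{-a}$, so $|k_N*G'(x)|\le CN^{-a}g'(x)$. Also
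\[
|k_N*(g'-G')(x)|\le Cg'(x)\int_{|y|>r/2}|k_N(y)|\jp y^{1+b}dy\le CN^{-a}g'(x).
\]
By Lemma \ref{weighted}, $\jp x^{1+b}g'\in\Lambda^a$. The statement about $f$ follows by symmetry, since the conditions in Lemma \ref{weighted} are invariant under dilation.
\end{proof}

It remains to show that (iii) implies (ii). Let $0<h<1/8$. Fix $\theta$ with $(2+a+b)^{-1}<\theta<1/2$ and put $M=h^{-\theta}$, so that $hM^2\to0$ as $h\to0$. Let $\Sigma(c,d)$ be the class of symbols with
\[
|\partial^\gamma e(x,\xi)|\le C_\gamma M^{|\gamma|}\jp\xi^{-c}\jp x^{-d},
\]
and let $\Op(e)=e(Q,hP)$, with $Q$ to the left. We use the following facts of semiclassical calculus \cite[Chapter 4]{Z}. Products and adjoints of operators correspond to products and conjugates of symbols, up to errors in $hM^2$ times the same class. Symbols in $\Sigma(0,0)$ give uniformly bounded operators. The operators $e^{-ish\partial_x\partial_\xi}$, $0\le s\le1$, are uniformly bounded on $\Sigma(c,d)$.

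Let $H^{s,t}$ be the space with norm $\|\jp{hP}^s\jp Q^t\psi\|$. It follows from these facts that reversing the two factors gives a uniformly equivalent norm, and that $\Op\Sigma(c,d)$ maps $H^{s,t}$ uniformly into $H^{s+c,t+d}$. The symbol of $F(hP)G(Q)$ is $e^{-ih\partial_x\partial_\xi}F(\xi)G(x)$, and the remainder in its first order Taylor expansion involves only $F''(\xi)G''(x)$. So if $F,G$ are bounded, $F'=\OO(1;M,c)$ and $G'=\OO(1;M,d)$, then
\begin{equation}\label{comm}
i[F(hP),G(Q)]=h\Op\big(F'(\xi)G'(x)+hM^2e\big),\qquad e\in\Sigma(c,d).
\end{equation}
For higher frequencies we use the bound
\begin{equation}\label{mult}
\|u(Q)\|_{H^{s,t}\to H^{s,t+c}}\le C\gamma\jp{hN}^{|s|}\qquad\text{if }u=\OO(\gamma;N,c).
\end{equation}
For integers $s\ge0$ this is Leibniz's rule, and it follows in general by interpolation and duality. The same bound holds with $Q$ and $hP$ interchanged.

\begin{proof}[Proof that \textup{(iii)} implies \textup{(ii)}]
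Put $m=(1+a)/2$, $n=(1+b)/2$, $B=\jp Q^{-n}$ and $W=\jp{hP}^{-m}B$. Call an operator $T$ \emph{negligible} if $|(\psi,T\psi)|\le o(h)\|W\psi\|^2$ as $h\to0$, uniformly in $\psi$. This holds if $T$ has norm $o(h)$ from $H^{-m,-n}$ to $H^{m,n}$.

Split $g=g_0+g_1$ with $g_0=\Phi_M*g$. Then $g_0'=\OO(1;M,2n)$. By Lemma \ref{weighted}, $|g'-g_0'|\le CM^{-a}\jp x^{-2n}$, so $g_0'\asymp\jp x^{-2n}$ uniformly for small $h$. Moreover
\begin{equation}\label{high}
g_1=\int_M^\infty k_N*g\,\frac{dN}N,\qquad k_N*g=\OO(N^{-1-a};N,2n).
\end{equation}
Indeed, since its spectrum lies in $2N\le|\xi|\le4N$, the function $k_N*g$ is the convolution of $k_N*g'$ with $\Psi(N\,\cdot)$ for a fixed Schwartz function $\Psi$. Split $f=f_0+f_1$ in the same way, and let $T_{jl}=i[f_j(hP),g_l(Q)]$.

\emph{The term $T_{00}$.} The symbol $e_0=(f_0'(\xi)g_0'(x))^{1/2}$ lies in $\Sigma(m,n)$, and $e_0\asymp\jp\xi^{-m}\jp x^{-n}$. By (\ref{comm}), $T_{00}-h\Op(e_0)^*\Op(e_0)$ is negligible. Composing $\Op(e_0)$ with the bounded operator $\Op(\jp\xi^{-m}\jp x^{-n}/e_0)$ gives
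\[
\|W\psi\|\le C\|\Op(e_0)\psi\|+ChM^2\|W\psi\| .
\]
Hence $T_{00}\ge chW^*W$ for small $h$, with $c>0$. It now suffices to show that the other three terms are negligible.

\emph{The term $T_{11}$.} For $N\ge M$ we have $\jp{hN}\le2N/M$, and $m<1+a$. So by (\ref{mult}) and (\ref{high}), $g_1(Q)$ has norm $O(M^{-1-a})$ from $H^{-m,-n}$ to $H^{-m,n}$. Likewise $f_1(hP)$ has norm $O(M^{-1-b})$ from $H^{-m,n}$ to $H^{m,n}$. Since $M^{-2-a-b}=o(h)$, the product $f_1(hP)g_1(Q)$ and its adjoint are negligible.

\emph{The term $T_{01}$.} Let $U=\jp x^{2n}g_1$ and $F=f_0(hP)$. Then
\[
T_{01}=i[F,B]UB+BU\,i[F,B]+B\,i[F,U]B .
\]
As in the previous step, $U$ has norm $O(M^{-1-a})$ on $H^{-m,0}$. By (\ref{comm}), $[F,B]$ has norm $O(h)$ from $H^{-m,0}$ to $H^{m,n}$. So the first term is negligible, and so is the second, which is its adjoint.

For the third term, (\ref{high}) gives $\|U\|_\infty\le CM^{-1-a}$. By the proof of Lemma \ref{weighted} it also gives $\|k_N*U\|_\infty\le CN^{-1-a}$ for $N\ge1$, uniformly in $h$. Apply Lemma \ref{hankel} to each piece of $U=\Phi*U+\int_1^\infty k_N*U\,dN/N$, and use
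\[
f_0(\xi+y)-f_0(\xi-y)\le Cy\jp\xi^{-1-a}+C\,1_{\{y\ge\jp\xi/2\}}\qquad(y>0)
\]
with $y=4hN$. We obtain $\pm i[F,U]\le V(hP)$, where
\begin{align*}
V(\xi)&=Ch\jp\xi^{-1-a}\Big(M^{-1-a}+\int_1^\infty\max(N,M)^{-1-a}dN\Big)+C\int_{\jp\xi/(8h)}^\infty N^{-1-a}\frac{dN}N\\
&\le Ch\,(M^{-a}+h^a)\jp\xi^{-2m}.
\end{align*}
Thus the third term is negligible too.

\emph{The term $T_{10}$.} Interchange $Q$ and $hP$ in the last step. This reverses the two factors in $W$, which gives an equivalent norm.

We conclude that $i[f(hP),g(Q)]\ge\frac12chW^*W\ge0$ for small $h$. Since (ii) trivially implies (i), Theorem \ref{power} is proved.
\end{proof}

\end{document}
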